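\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rw}{$\rho$--$\omega$ }
\newcommand{\Pb}{\overline{\Pi}}
\newcommand{\Op}{{\cal O}}

\begin{document}

\begin{center}
{\large\bf Separating rho-omega mixing from intrinsic decay}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The division of $\omega\to\pi^+\pi^-$ into \rw mixing and intrinsic decay is generally held to depend on the choice of meson fields. We show that QCD defines it independently of that choice, for mesons of finite width. When the quark mass difference is allowed to carry momentum, the mixing function has exactly one invariant at the meson poles. The corresponding mixing angle is the Fermi matrix element for $\omega\to\rho^\pm$, and so is an observable. We derive its relation to the pion form-factor, and determine the intrinsic decay at large $N_c$ from $SU(3)$ breaking. With present data we estimate a mixing amplitude of $-(3.9\pm0.2)\times10^3$~MeV$^2$, free of intrinsic decay.
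\end{abstract}

\newpage

The natural starting point for \rw mixing is the electromagnetic form-factor of the pion. In the Vector Meson Dominance (VMD) picture its broad peak comes from the $\rho$ pole, at a complex squared mass $s_\rho$. The narrow shoulder on that peak comes from the $\omega$ pole, $s_\omega$, through the G parity violating decay $\omega\to\pi^+\pi^-$. In terms of isospin pure fields this decay has two sources. The $\omega_I$ can turn into a $\rho_I$ through the off-diagonal self-energy $\Pi_{\rho\omega}$, or it can decay intrinsically, with relative strength $G$. One writes
\be
g_{\omega\pi\pi}=(\epsilon+G)\,g_{\rho\pi\pi},\qquad
\epsilon=\frac{\Pi_{\rho\omega}}{\Delta},\qquad \Delta=s_\omega-s_\rho .
\label{split}
\ee
Experiment supplies the sum, whereas models of nuclear charge symmetry violation (CSV) need the first term alone.

Coleman and Schnitzer \cite{CS} argued early on that vector mixing should depend on momentum, and Goldman {\it et al.} \cite{GHT} found a strong dependence in a quark loop model. It was then shown that $\Pi_{\rho\omega}(0)=0$ whenever the mesons couple to conserved currents \cite{OPTW}, a result we shall call the node theorem. Meanwhile $G$ had been dropped, following an argument of Renard \cite{Renard}. When Maltman {\it et al.} \cite{MOW} restored it, they found that $\Pi_{\rho\omega}$ could lie anywhere from $-840$ to $-6240$~MeV$^2$. O'Connell's review \cite{OC} concluded that the two effects could not be told apart, and attributed this to the experimental errors.

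The data have since become very precise, but the difficulty has remained. Gardner and O'Connell \cite{GO} extracted an effective amplitude, $-3500\pm300$~MeV$^2$, which contains both effects. Wolfe and Maltman \cite{WM} separated them within several models of the form-factor, and stressed that the separation is model dependent. Chen {\it et al.} \cite{CYZ} did so for the fields of resonance chiral theory. The dispersive analysis of Colangelo {\it et al.} \cite{CHKS} gives the residue at the $\omega$ pole to 1.5\%, but this again is the sum. Behind these results lies the observation that $\Pi_{\rho\omega}$ changes with the interpolating fields \cite{CM,Maltman}.

A second line of work identifies the mixing with a matrix element of the symmetry breaking operator between stable states. This goes back to the tadpole model \cite{CG}, and has been used in lattice QCD by McNeile {\it et al.} \cite{MMU} and by Albandea {\it et al.} \cite{Albandea}. We build on that idea. What has been lacking, to our knowledge, is a definition for the unstable mesons which is demonstrably independent of the fields, together with its relation to the measured residue. We supply both here.

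We work to first order in $m_u-m_d$, without photon loops, and initially to all orders in the strong interaction. We make the assumptions usual for resonance form-factors \cite{resFF}. Amplitudes continue to simple poles with factorising residues, and their other singularities are those required by intermediate states.

Let us first see why better data cannot help. Denote by $d_\rho(s)$ and $d_\omega(s)$ the exact inverse transverse propagators of the isospin symmetric theory. They vanish at $s_\rho$ and $s_\omega$ respectively, where we normalise their slopes to one. The mixed propagator is $\Pi_{\rho\omega}/(d_\rho d_\omega)$. Now replace $\rho_I$ by $\rho_I+\alpha\omega_I$ and $\omega_I$ by $\omega_I+\beta\rho_I$, where $\alpha$ and $\beta$ are real polynomials in $s=-\partial^2$, of first order in $m_u-m_d$. This local change of variables leaves all amplitudes as they were. It adds $\alpha/d_\omega+\beta/d_\rho$ to the mixed propagator, so that
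\be
\Pi_{\rho\omega}(s)\to\Pi_{\rho\omega}(s)+\alpha(s)d_\rho(s)+\beta(s)d_\omega(s).
\label{one}
\ee
The node survives if $\alpha(0)=\beta(0)=0$.

A real polynomial can be given any finite Taylor expansion at a non-real point: one interpolates that expansion there, and its conjugate at the conjugate point. Since $d_\rho(s_\omega)$ and $d_\omega(s_\rho)$ are non-zero, the value of $\Pi_{\rho\omega}$ and any finite number of its derivatives can be chosen at will at both poles. The vertices take up the difference. This is essentially the point made by Cohen and Miller \cite{CM}. It does not require $\Pi_{\rho\omega}$ to be made exactly constant, which Maltman has argued is impossible \cite{Maltman}. The interference phase can thus separate the terms of Eq.~(\ref{split}) only after a momentum dependence has been prescribed.

The ambiguity is complete because $d_\rho$ and $d_\omega$ have no common zero. They acquire one if they are evaluated at different momenta. We therefore write the isospin violating part of the QCD Lagrangian as
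\be
\delta{\cal L}=-\chi(x)\,\Op(x),\qquad
\Op=\tfrac12(m_u-m_d)(\bar uu-\bar dd),
\label{source}
\ee
and treat $\chi$ as an external field, the real world being $\chi=1$. Let the $\omega$ have momentum $p_2$ and the $\rho$ momentum $p_1=p_2+q$. We take $q^2=0$, and give both mesons the same real polarisation vector $e$, orthogonal to $p_1$ and $p_2$. To first order in $\chi$ the mixed propagator is
\be
D_{\rho\omega}(s_1,s_2)=\frac{\Pi(s_1,s_2)}{d_\rho(s_1)\,d_\omega(s_2)},
\qquad s_i=p_i^2 .
\label{mixed}
\ee
The usual mixing function is the diagonal, $\Pi_{\rho\omega}(s)=\Pi(s,s)$.

A redefinition now adds $\chi\omega_I$ to $\rho_I$, or $\chi\rho_I$ to $\omega_I$, with derivatives acting on the field or on the product. In place of Eq.~(\ref{one}) we have
\be
\Pi(s_1,s_2)\to\Pi(s_1,s_2)+\alpha(s_1,s_2)\,d_\rho(s_1)+\beta(s_1,s_2)\,d_\omega(s_2).
\label{two}
\ee
Both additions vanish at $(s_\rho,s_\omega)$. Hence
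\be
\Pb\equiv\Pi(s_\rho,s_\omega)
\label{inv}
\ee
{\em is independent of the fields, and it is the only such quantity that can be formed from $\Pi$ and a finite number of its derivatives at this point.}

To see the second statement, note that $d_\rho(s_1)$ and $d_\omega(s_2)$ are local coordinates there. We may therefore write $\Pi-\Pb=u\,d_\rho+v\,d_\omega$, with $u$ and $v$ analytic. Interpolating as before, we choose real polynomials $\alpha$ and $\beta$ which agree with $-u$ and $-v$ to any given order. This removes every derivative up to that order and leaves only $\Pb$. Non-linear redefinitions do not alter $\Pb$ either, as will be clear from Eq.~(\ref{double}) below.

The node theorem extends to two variables. We use the standard tensor decomposition \cite{BT},
\be
\Pi^{\mu\nu}=\Pi\,g^{\mu\nu}+n_1p_2^\mu p_1^\nu+n_2p_1^\mu p_1^\nu
+n_3p_2^\mu p_2^\nu+n_4p_1^\mu p_2^\nu ,
\ee
whose coefficients are regular at the origin in the absence of massless particles. For mesons coupled to conserved currents, $p_{1\mu}\Pi^{\mu\nu}=\Pi^{\mu\nu}p_{2\nu}=0$. These conditions give
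\[
\Pi+n_1\,p_1\!\cdot p_2+n_2s_1=0,\qquad \Pi+n_1\,p_1\!\cdot p_2+n_3s_2=0 .
\]
Thus $n_2s_1=n_3s_2$, so that $n_2$ contains a factor $s_2$. As $2p_1\cdot p_2=s_1+s_2$, we obtain
\be
\Pi(s_1,s_2)=(s_1+s_2)\,B_1+s_1s_2\,B_2 ,
\label{node}
\ee
with regular $B_{1,2}$. On the diagonal this is the result of Ref.~\cite{OPTW}. Taking $\alpha$ and $\beta$ to be multiples of $s_1+s_2$ preserves Eq.~(\ref{node}), and does not affect the uniqueness argument because $s_\rho+s_\omega\neq0$.

It might seem that we have only moved the ambiguity. In an effective theory one could add the term $\chi(\rho_{\mu\nu}\partial^2\omega^{\mu\nu}-\omega_{\mu\nu}\partial^2\rho^{\mu\nu})$. This shifts $\Pi$ by a multiple of $s_1^2-s_2^2$, yet is a total derivative for constant $\chi$. So $\Pb$ holds information which the ordinary amplitudes do not. In QCD, however, there is no such freedom. Adding a divergence to the dimension three operator $\bar uu-\bar dd$ would require a gauge invariant vector of dimension two, and there is none.

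We can now dispense with meson fields. Let $X$ be an isovector probe and $Y$ an isoscalar one, each a current or a state of pions. In the symmetric theory they couple to the poles with strengths $g_{\rho X}$ and $g_{\omega Y}$. By factorisation, the amplitude for $Y\to X$ with one insertion of $\Op$ behaves as
\be
M_{XY}(s_1,s_2)\to
\frac{g_{\rho X}\;\Pb\;g_{\omega Y}}{(s_1-s_\rho)(s_2-s_\omega)},
\qquad \Pb=\langle\rho^0(p_1,e)|\Op(0)|\omega(p_2,e)\rangle .
\label{double}
\ee
The resonance matrix element is defined by this residue, and is the same for all probes. Any interpolating fields may serve as $X$ and $Y$. A term in such a field which contains $\chi$ explicitly gives a pole in only one variable, so this $\Pb$ is that of Eq.~(\ref{inv}).

To connect $M_{XY}$ with experiment we must let $q\to0$. In general this limit is singular, because the source can attach to a pion line and produce a factor $1/(2k\cdot q)$. Here it cannot. The operator $\Op$ has even parity and odd G parity. G parity forbids it to create an even number of pions. For an odd number, parity requires a pseudoscalar function of the momenta, and this needs four independent vectors. Therefore
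\be
\langle n\pi|\Op|0\rangle=0\qquad\mbox{for } 1\le n\le4 ,
\label{rule}
\ee
and likewise for all crossed matrix elements. The source acts neither on a single pion nor on any subprocess involving fewer than five. The physical amplitude is then simply $M_{XY}(s,s)$.

The residue of $M_{XY}$ at $s_2=s_\omega$ is $g_{\omega Y}T_X(s_1)$, where $T_X$ is the amplitude for $\omega\to X$ in the presence of the source. The residue at $s_1=s_\rho$ is similarly $g_{\rho X}T_Y(s_2)$. Equation~(\ref{double}) fixes the poles of both functions,
\be
T_X(s)=g_{\rho X}\left[\frac{\Pb}{s-s_\rho}+G_X(s)\right],\qquad
T_Y(s)=g_{\omega Y}\left[\frac{\Pb}{s-s_\omega}+G_Y(s)\right],
\label{T}
\ee
where $G_X$ is regular at $s_\rho$ and $G_Y$ at $s_\omega$. Comparing residues on the diagonal, we find, up to terms with neither pole,
\be
M_{XY}(s,s)=g_{\rho X}\,g_{\omega Y}\left[
\frac{\Pb}{(s-s_\rho)(s-s_\omega)}+\frac{G_X(s_\omega)}{s-s_\omega}
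+\frac{G_Y(s_\rho)}{s-s_\rho}\right].
\label{sep}
\ee
This is the separation we were seeking. The mixing is a single constant, common to all processes. Each intrinsic coupling depends on its own probe only, and carries no factor $1/\Delta$. For $X=\pi^+\pi^-$ we recover Eq.~(\ref{split}), with
\be
\epsilon=\Pb/\Delta,\qquad G=G_{\pi\pi}(s_\omega),
\label{epsG}
\ee
and both terms are now properties of QCD.

Our kinematic choices matter very little. For general polarisations the matrix element is $-e_1\!\cdot e_2\,\Pb(q^2)+(e_1\!\cdot q)(e_2\!\cdot q)\,\Pb_2(q^2)$. With longitudinal polarisations at $q^2=0$,
\[
-e_1\!\cdot e_2=\frac{s_\rho+s_\omega}{2\sqrt{s_\rho s_\omega}},\qquad
(e_1\!\cdot q)(e_2\!\cdot q)=\pm\frac{\Delta^2}{4\sqrt{s_\rho s_\omega}} .
\]
With both mesons at rest, $q^2=(\sqrt{s_\omega}-\sqrt{s_\rho})^2$. Either alternative changes $\Pb$ only at order $\Delta^2$, on the scale $|\Delta|^2/4|s_\omega|^2\simeq1\%$. By contrast, the ambiguity in Eq.~(\ref{one}) is of first order in $\Delta$ and has an arbitrary coefficient.

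The angle in Eq.~(\ref{epsG}) is also an observable. Fermi matrix elements have long been used to measure isospin mixing in nuclei, and Karl \cite{Karl} applied the same idea to the $\Sigma$ and $\Lambda$. With the polarisation $e$ on both sides, the double pole of the charged weak vector current defines two form-factors,
\be
\langle\rho^-(p_1,e)|\bar d\gamma^\mu u|\omega(p_2,e)\rangle
=f_+(q^2)\,(p_1+p_2)^\mu+f_-(q^2)\,q^\mu .
\ee
We fix the phase of the $\rho^-$ so that the allowed transition $\rho^0\to\rho^-$ has $f_+(0)=\sqrt2$.

Now use $\partial_\mu(\bar d\gamma^\mu u)=i(m_d-m_u)\bar du$. The contact terms in this Ward identity lack the double pole, and $f_-$ has no pole at $q^2=0$. Hence
\be
-\Delta\,f_+(0)=(m_d-m_u)\langle\rho^-|\bar du|\omega\rangle .
\label{ward}
\ee
To first order the right-hand side can be evaluated with exact isospin. The lowering operator $I_-$ obeys $[I_-,\bar uu-\bar dd]=2\bar du$, $I_-|\omega\rangle=0$ and $\langle\rho^-|I_-=\sqrt2\langle\rho^0|$. It follows that $\langle\rho^-|\bar du|\omega\rangle=\langle\rho^0|\bar uu-\bar dd|\omega\rangle/\sqrt2$, and so
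\be
\epsilon=\frac{f_+(0)}{\sqrt2}.
\label{fermi}
\ee
Thus $\epsilon$ is determined by a residue of the amplitude for $\omega\to\pi^-\pi^0e^+\nu$, with no admixture of $G$. That decay is far too rare to be of practical use. It does show that the source in Eq.~(\ref{source}) is more than a formal device, and it is the reason for choosing $q^2=0$.

For a numerical value we return to the pion form-factor. With transverse $e$, the amplitude for $\omega\to\pi^+\pi^-$ in the presence of the source is ${\cal A}(s,z)\,e\cdot(k_+-k_-)$. Here $z$ is the cosine of the angle between a pion and $q$ in the dipion rest frame. The P wave is
\[
T_{\pi\pi}(s)=\tfrac34\int_{-1}^1dz\,(1-z^2)\,{\cal A}(s,z),
\]
normalised like the $\rho\pi\pi$ vertex. Let $F(s)$ be the form-factor of the symmetric theory, and define
\be
P(s)=T_{\pi\pi}(s)/F(s).
\ee
The $\rho$ pole cancels in this ratio. In the conventions of Ref.~\cite{HKZ}, $F\to r/(s_\rho-s)$ with $r=s_\rho\,g_{\rho\pi\pi}/g_{\rho\gamma}$. Equation~(\ref{T}) then gives
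\be
P(s_\rho)=-\Pb\,g_{\rho\gamma}/s_\rho .
\ee
The $\omega$ pole in the measured form-factor is written as $\epsilon_\omega s_\omega F(s_\omega)/(s_\omega-s)$ in Ref.~\cite{CHKS}. Its residue must also equal $(s_\omega/g_{\omega\gamma})\,g_{\omega\pi\pi}$, and $g_{\omega\pi\pi}=T_{\pi\pi}(s_\omega)$. Therefore $P(s_\omega)=\epsilon_\omega g_{\omega\gamma}$. Combining the two values, we obtain
\be
\Pb=\Pi_0\,(1-p\Delta),\qquad
\Pi_0=-\epsilon_\omega\,s_\rho\,\frac{g_{\omega\gamma}}{g_{\rho\gamma}},\qquad
p=\frac{P(s_\omega)-P(s_\rho)}{\Delta\,P(s_\omega)} .
\label{master}
\ee
No narrow width approximation has been made, and $\Pi_0$ contains only measured pole parameters.

The slope $p$ is where the intrinsic decay enters. Put $F(s_\omega)=-r/\Delta+c$, so that $c$ is the non-pole part of the form-factor. Inserting this and Eq.~(\ref{T}) into $T_{\pi\pi}(s_\omega)=P(s_\omega)F(s_\omega)$ gives
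\be
p=\frac{G}{\Pi_0}+\frac{c}{r}.
\label{p}
\ee

Two properties of $P$ limit the effect of $p$. First, it has no two-pion cut. Across that cut both $T_{\pi\pi}$ and $F$ are multiplied by the same factor, $e^{2i\delta}$, with $\delta$ the P-wave $\pi\pi$ phase shift. In the crossed channels, Eq.~(\ref{rule}) forbids $\Op$ to turn a pion into one, two or three pions. So $P$ has no normal threshold below four pions in any channel, and it should vary on an ordinary hadronic scale.

Second, Watson's theorem \cite{Watson} makes $P$ real for real $s$, apart from four-pion inelasticity and corrections of order $\Gamma_\omega$. Its slope is then real, and ${\rm Im}\,p$ arises only from its curvature. Now $\Delta=(0.035+0.105\,i)$~GeV$^2$ is mostly imaginary, so a real $p$ mainly rotates the phase of $\Pb$ and has little effect on its size. This is what survives of Renard's argument.

We can go further and determine $p$ in the limit of many colours \cite{largeN}. The widths and the \rw mass splitting are of order $1/N_c$, and hence so is $\Delta$, while $p$ is of order one. The value of $p$ at $N_c=\infty$ therefore gives $\Pb$ with a relative error of order $1/N_c^2$.

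In that limit the $u\bar u$ and $d\bar d$ mesons, $V_{u,d}=(\omega_I\pm\rho_I)/\sqrt2$, do not mix. The source acts on each separately, with opposite signs. As the same field stands on both sides of the insertion, $\Pi(s_1,s_2)=\Pi(s_2,s_1)$. We absorb regular factors into the vertices, so that $d_\rho=d_\omega=s-m^2$. Let $\gamma(s)$ be the $\rho_I\pi\pi$ vertex, and $\gamma_1(s)$ the $\omega_I\pi\pi$ vertex induced by the source. Then $T_{\pi\pi}=\gamma_1+\gamma\,\Pi(s,m^2)/(s-m^2)$, and its finite part at the pole is
\be
\gamma\,G=\gamma_1+\gamma'\,\Pb+\gamma\,\partial_1\Pi .
\label{soft}
\ee
Here everything is evaluated at $m^2$, and $\partial_1$ acts on the first argument.

Compare this with $V_u$ at $\chi=1$. Its inverse propagator is $s-m^2-\Pi(s,s)$. The pole lies at $m^2+\Pb$ and, by the symmetry of $\Pi$, has residue $Z=1+2\partial_1\Pi$. Its on-shell coupling to two pions is, apart from a flavour factor,
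\[
g_u=\sqrt Z\,\bigl[\gamma(m^2+\Pb)+\gamma_1\bigr]
=\gamma+\gamma_1+\gamma'\,\Pb+\gamma\,\partial_1\Pi=\gamma\,(1+G).
\]
The signs are reversed for $V_d$. We thus arrive at a relation of the type of Low's theorem \cite{Low},
\be
G=\frac{g_u-g_d}{g_u+g_d}\qquad(N_c=\infty).
\label{Gud}
\ee
The intrinsic decay is the flavour dependence of an on-shell coupling.

That dependence can be measured. At $N_c=\infty$ the decay of a $q_1\bar q_2$ vector meson into $q_1\bar q_3$ and $q_3\bar q_2$ pseudoscalars involves just three quark masses. By charge conjugation its coupling is symmetric in the first two, so to first order
\be
\ln g=\ln g_0+a\,(m_1+m_2)+b\,m_3 .
\ee
For $g_u$ we have $m_1=m_2=m_u$ and $m_3=m_d$, and for $g_d$ the reverse. Equation~(\ref{Gud}) becomes $G=(2a-b)(m_u-m_d)/2$. With $\hat m=(m_u+m_d)/2$, this is
\be
G=-\frac{4\lambda_1-\lambda_2}{2R},\qquad R=\frac{m_s-\hat m}{m_d-m_u},
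\label{Gsu3}
\ee
where
\be
\lambda_1=\ln\frac{g_{K^*}}{g_\rho}=\frac12\ln\frac{g_\phi}{g_\rho},\qquad
\lambda_2=(m_s-\hat m)\frac{d\ln g_\rho}{d\hat m}.
\ee
Here $g_\rho$, $g_{K^*}$ and $g_\phi$ are the couplings to two pseudoscalars, normalised to be equal in the $SU(3)$ limit. In terms of the slopes above, $\lambda_1=a(m_s-\hat m)$ and $\lambda_2=(2a+b)(m_s-\hat m)$.

The symmetry of $\Pi$ also tells us what earlier calculations were approximating. A symmetric function obeys $\Pi(s_\rho,s_\omega)=\Pi(\bar s,\bar s)+O(\Delta^2)$, with $\bar s=(s_\rho+s_\omega)/2$. The quark loop models \cite{GHT} therefore estimate $\Pb$ at this midpoint. If the two neutral currents are used as fields, Eq.~(\ref{sep}) gives two unequal angles of the kind noted by Harte and Sachs \cite{HS}, namely $\epsilon_1=\epsilon-G_Y$ and $\epsilon_2=\epsilon+G_X$. Since $G_X=G_Y$ at $N_c=\infty$, their average is $\epsilon$ up to a relative correction of order $1/N_c^2$.

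We now put in numbers. From here on the theoretical errors are estimates rather than bounds. We take
\begin{itemize}
\item $|\epsilon_\omega|=1.98(3)\times10^{-3}$ and $|g_{\omega\gamma}|=16.4(3)$, which follow from Ref.~\cite{CHKS};
\item $\sqrt{s_\rho}=(763.7-73.2\,i)$~MeV, $|g_{\rho\pi\pi}|=6.01$ and $|g_{\rho\gamma}|=4.9(1)$ from Ref.~\cite{HKZ};
\item $\sqrt{s_\omega}=(782.7-4.3\,i)$~MeV \cite{PDG}.
\end{itemize}
These give $|\Pi_0|=3.89(12)\times10^3$~MeV$^2$. The phases involved are at most about $10^\circ$, so $\Pi_0$ is nearly real and negative. The process $\omega\to\gamma\to\rho$ has been removed from $\epsilon_\omega$, but other electromagnetic effects have not. Our derivation does not cover them, and we assume that they can be absorbed into $\Pb$ and $G$.

For $\lambda_1$ we use $\Gamma=w\,g^2k^3/(6\pi M^2)$, where $w$ is the flavour weight, with the widths of Ref.~\cite{PDG}:
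\begin{center}
\begin{tabular}{lcccc}
decay & $w$ & $\Gamma$ (MeV) & $k$ (MeV) & $g$\\ \hline
$\rho^\pm\to\pi^\pm\pi^0$ & 1 & 149.1 & 362.4 & 5.96\\
$K^{*0}\to K\pi$ & 3/4 & 47.3 & 290.5 & 6.24\\
$\phi\to K^0\bar K^0$ & 1/2 & 1.44 & 110.5 & 6.47
\end{tabular}
\end{center}
The two expressions for $\lambda_1$ give 0.046 and 0.041, which is a useful check on the linear expansion.

For $\lambda_2$ we turn to the lattice. The couplings found at $m_\pi=236$ and 391~MeV agree to about 2\% \cite{HadSpec}, and this range of $\hat m$ is about a fifth of $m_s-\hat m$. Allowing twice that variation, we take $\lambda_2=0\pm0.2$. With $R=37(2)$, which covers the averages quoted in Ref.~\cite{CHKS}, Eq.~(\ref{Gsu3}) gives
\be
G=-0.002\pm0.003\qquad(N_c=\infty).
\ee
This may be compared with $|\epsilon|\simeq0.035$, and with the range $|G|<0.05$ assumed in Ref.~\cite{MOW}.

The condition $F(0)=1$ makes the non-pole part of $F$ about $1-g_{\rho\pi\pi}/g_{\rho\gamma}\simeq-0.23$ at the origin. At the $\rho$ mass it becomes $-0.32$ if it is due to the $\rho(1450)$. With $|r|=0.72$~GeV$^2$, we take $c/r=-0.4(2)$~GeV$^{-2}$. Since $G/\Pi_0=0.6(7)$~GeV$^{-2}$, Eq.~(\ref{p}) gives $p=0.2(7)$~GeV$^{-2}$.

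To allow for higher orders in $1/N_c$ and $m_s$, and for photons, we enlarge this error to $1$~GeV$^{-2}$ and admit $|{\rm Im}\,p|\le0.3$~GeV$^{-2}$. Then $|1-p\Delta|=0.99(5)$, and
\be
|\Pb|=(3.87\pm0.12\pm0.19)\times10^3~{\rm MeV}^2 ,
\label{result}
\ee
where the first error is experimental and the second comes from $p$. The amplitude remains nearly real and negative. The lowest order quark mass formula \cite{Urech} gives a result about 40\% larger \cite{CHKS}. On our estimate, intrinsic decay is much too small to account for the difference.

The second error could be removed by a lattice calculation. For quark masses at which the $\omega$ is stable, $P$ is the ratio of $\langle n|\Op|\omega\rangle$ at $q^2=0$ to the current matrix element $\langle n|e\cdot J_\rho|0\rangle$, where $|n\rangle$ is a finite volume two-pion state. The Lellouch--L\"uscher factor \cite{LL} cancels in this ratio when higher partial waves are negligible. A few levels would therefore give $p$ directly.

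Finally, consider the spacelike region. For each spin structure, the $\rho$ and $\omega$ pole terms of the CSV nucleon-nucleon amplitude can be written as in Eq.~(\ref{sep}). The mixing amplitude is the same $\Pb$, and the two remaining constants are fixed by the on-shell meson-nucleon couplings. This is the form advocated by Cohen and Miller \cite{CM}, but the coefficient of the mixing term is now determined. The node of $\Pi_{\rho\omega}(s)$ does not suppress that term. Its physical content has passed into the CSV vertices \cite{GHP} and the non-pole terms. We have not calculated these, so Eq.~(\ref{result}) does not by itself fix the full potential.

To summarise, mixing and intrinsic decay cannot be separated by the pion form-factor alone, however well it is measured, but they are separate quantities in QCD. The mixing amplitude is the one invariant of $\Pi(s_1,s_2)$ at the meson poles, and the mixing angle is a weak charge, Eq.~(\ref{fermi}). Its relation to the data, Eq.~(\ref{master}), involves a single slope, which is fixed at large $N_c$ by on-shell couplings. The old range of $-840$ to $-6240$~MeV$^2$ is thereby replaced by a well defined number, which we estimate to about 6\%. A full treatment of photons, and a calculation of the nucleon vertices in the same scheme, are the natural next steps.

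\end{document}
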